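\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Freezing on trees that finite graphs cannot see}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The warmth \(w(H)\) of a graph \(H\) measures the rigidity of homomorphisms from infinite trees to \(H\), and the mobility \(m(H)\) measures the rigidity of homomorphisms from finite graphs of bounded degree. Brightwell and Winkler proved that \(m(H)\le 2w(H)-1\) and \(w(H)\le\chi(H)\), which gives Lov\'asz's conjecture \(m(H)\le\chi(H)\) up to a factor of two. We show that their first inequality is sharp for every warmth \(w\ge3\). More generally, any integers with \(3\le w\le m\le\min\{2w-1,k\}\) occur as the warmth, mobility and chromatic number of a finite graph. The same construction gives, for every \(\Delta\ge3\), a spin system that has frozen Gibbs measures on the \(\Delta\)-regular tree, although its Glauber dynamics mixes in time \(O(\log n)\) on every \(n\)-vertex graph of maximum degree at most \(2\Delta-3\). Thus a phase transition on the tree need not slow down the dynamics on any finite graph of the same degree. Lov\'asz's conjecture itself remains open.
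\end{abstract}

\section{Introduction}

Spaces of graph homomorphisms are a meeting point of combinatorics, topology and statistical physics. Their topology gives lower bounds on the chromatic number~\cite{Lovasz,BK}, and they are the configuration spaces of spin systems with hard constraints~\cite{BW99,BW00}. For background on homomorphisms we refer to the book~\cite{HN}. A common way to study a target graph is to map a regular tree into it, where recursion is available, and then to transfer what one finds to finite graphs of bounded degree. This paper determines how much can be lost in one such transfer. We first fix some terminology. Apart from the infinite trees named below, all graphs are finite. A target graph may have loops, whereas a source graph \(G\) is always simple. We write \(\Hom(G,H)\) for the graph whose vertices are the homomorphisms \(G\to H\), two of them being adjacent when they differ at exactly one vertex. The image of a vertex is called its \emph{label}. Finally, \(T^d\) is the infinite rooted tree in which every vertex has \(d\) children.

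\begin{definition}[\cite{BW04}; see also~\cite{FKM}]
A homomorphism \(\varphi\colon T^d\to H\) is \emph{cold} if there is a vertex \(a\) of \(H\) such that, for every \(\ell\), no homomorphism agreeing with \(\varphi\) at depth \(\ell\) sends the root to \(a\). The \emph{warmth} \(w(H)\) is the largest \(w\) for which there is no cold homomorphism \(T^{w-2}\to H\). The \emph{mobility} \(m(H)\) is the largest \(m\) such that \(\Hom(G,H)\) is connected or empty for every finite \(G\) of maximum degree at most \(m-2\).
\end{definition}

The normalization is such that \(w(K_k)=m(K_k)=k\) for \(k\ge2\). Lov\'asz conjectured that \(m(H)\le\chi(H)\) for every simple graph \(H\); see~\cite{BW04} and~\cite{FKM}. Brightwell and Winkler~\cite{BW04} proved this when \(\chi(H)\le3\), and in general they showed that
\begin{equation}\label{eq:BW}
m(H)\le 2w(H)-1\qquad\text{and}\qquad w(H)\le\chi(H).
\end{equation}
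Fadnavis, Kahle and Martinez-Figueroa~\cite{FKM} used the first inequality to verify the conjecture for sparse random graphs. The second inequality is attained by complete graphs. It is therefore natural to look for an improvement in the first one, since \(m(H)\le w(H)\) would prove the conjecture.

\begin{question}\label{q:factor}
Can the factor two in the inequality \(m(H)\le2w(H)-1\) be lowered?
\end{question}

Our first result shows that not even the additive constant can be improved.

\begin{theorem}\label{thm:triples}
Let \(w,m,k\) be integers with \(3\le w\le m\le\min\{2w-1,k\}\). Then there is a finite simple graph \(H\) with
\[
w(H)=w,\qquad m(H)=m,\qquad \chi(H)=k.
\]
In particular, for every \(w\ge3\) some graph has warmth \(w\) and mobility \(2w-1\).
\end{theorem}

One might still expect rigidity on a tree to leave a weaker trace on finite graphs, such as a bottleneck in \(\Hom(G,H)\). To make this precise, recall that a \emph{spin system} here is a target graph \(X\) with a positive \emph{activity} at each vertex. A homomorphism \(G\to X\) receives probability proportional to the product of the activities of its labels. In the \emph{Glauber dynamics}, every vertex of \(G\) resamples its label at rate one, conditionally on all other labels. On an infinite graph, a \emph{Gibbs measure} is a probability measure on homomorphisms whose conditional distributions on finite sets are given by the same weights. A homomorphism is \emph{frozen} if no other homomorphism agrees with it outside a finite set. The point mass at a frozen homomorphism is a Gibbs measure.

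In the standard models, non-uniqueness of the Gibbs measure on the regular tree does have consequences for finite graphs. Mossel, Weitz and Wormald~\cite{MWW} proved that the hard-core model mixes slowly on random regular bipartite graphs just beyond the uniqueness threshold of the tree. For proper \(k\)-colorings, uniqueness on the \(\Delta\)-regular tree fails only if \(k\le\Delta\)~\cite{Jonasson}, and then the dynamics on \(K_k\) cannot move at all. Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV} proved hardness of approximate counting for a class of multi-spin systems. Their hypotheses include non-uniqueness among \emph{semi-invariant} Gibbs measures, that is, measures invariant under all automorphisms of the tree that preserve its two color classes. Sly~\cite{Sly} showed that uniqueness on the tree does not imply uniqueness on other graphs of the same degree. We are concerned with the opposite direction.

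\begin{question}\label{q:mixing}
Suppose that a spin system has several Gibbs measures on the \(\Delta\)-regular tree. Must its Glauber dynamics be reducible or slow on some finite graphs of maximum degree \(\Delta\)? Must it have several semi-invariant Gibbs measures?
\end{question}

Both parts have a negative answer, even for systems that freeze on the tree, and even if the degree of the finite graphs is almost doubled.

\begin{theorem}\label{thm:mixing}
For every \(\Delta\ge3\) there is a spin system with the following properties.
\begin{itemize}
\item[(a)] For every \(d\ge\Delta\), it has more than one frozen homomorphism on the \(d\)-regular tree.
\item[(b)] On every graph with \(n\ge2\) vertices and maximum degree at most \(2\Delta-3\), its Glauber dynamics is irreducible and has mixing time \(O_\Delta(\log n)\).
\item[(c)] For \(\Delta\le d\le2\Delta-3\), it has at most one semi-invariant Gibbs measure on the \(d\)-regular tree.
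\end{itemize}
\end{theorem}

These results do not settle Lov\'asz's conjecture, and all graphs in Theorem~\ref{thm:triples} satisfy it. They show that the bound \(m(H)\le2\chi(H)-1\) cannot be improved by comparing mobility with warmth alone.

\section{Preliminary Observations}

This section collects two elementary tools. The first removes loops from a target graph, and the second supplies the rigid part of our construction.

\subsection{Products with complete graphs}

In the product \(X\times K_k\), the vertices \((a,i)\) and \((b,j)\) are adjacent when \(ab\) is an edge or a loop of \(X\) and \(i\ne j\). A homomorphism \(G\to X\times K_k\) is thus a pair consisting of a homomorphism \(G\to X\) and a proper \(k\)-coloring of \(G\).

\begin{proposition}\label{prop:product}
Let \(X\) be a graph with at least one loop, and let \(H=X\times K_k\).
\begin{itemize}
\item[(a)] The graph \(H\) is simple and \(\chi(H)=k\).
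\item[(b)] If \(G\) has maximum degree at most \(k-2\) and \(\Hom(G,X)\) is connected, then \(\Hom(G,H)\) is connected.
\item[(c)] If \(G\) is \(k\)-colorable and \(\Hom(G,X)\) is disconnected, then \(\Hom(G,H)\) is disconnected.
\end{itemize}
\end{proposition}

\begin{proof}
The second projection is a proper \(k\)-coloring of \(H\), and the vertices lying over a looped vertex of \(X\) form a \(k\)-clique. This proves (a).

For (b), the two coordinates can be changed separately, so we only need the well-known fact that \(\Hom(G,K_k)\) is connected~\cite{Jerrum}. We recall the argument. To reach a coloring \(c\), treat the vertices one at a time. Before giving \(x\) the color \(c(x)\), recolor each neighbor of \(x\) that currently has this color. Such a neighbor has not yet been treated, and another color is available for it because its closed neighborhood has at most \(k-1\) vertices.

In (c), the projection \(\Hom(G,H)\to\Hom(G,X)\) is surjective and sends adjacent homomorphisms to equal or adjacent ones.
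\end{proof}

\subsection{Partially oriented graphs without four-cycles}

\begin{proposition}\label{prop:core}
Let \(p,q\ge0\) and \(D=p+2q\ge2\). There is a finite bipartite \(D\)-regular graph \(F\) without four-cycles, with some of its edges oriented, such that every vertex meets exactly \(p\) unoriented edges, \(q\) outgoing edges and \(q\) incoming edges.
\end{proposition}

\begin{proof}
Take a prime \(\ell>D\). In the plane \(\mathbb F_\ell^2\), consider the points \((x,y)\) with \(x\in\{1,\dots,D\}\) and the lines \(y=ax+b\) with \(a\in\{1,\dots,D\}\). Their incidence graph is \(D\)-regular, and it has no four-cycle because two lines share at most one point. By K\H{o}nig's theorem it splits into \(D\) perfect matchings. Orient \(q\) of these from points to lines and another \(q\) from lines to points.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Warmth and mobility}

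We build a target in which a label is held in place exactly when a prescribed set of labels appears around it. An oriented edge will help to hold its tail but not its head. In an infinite tree almost all edges at a vertex can be outgoing, while in a finite graph the average out-degree equals the average in-degree. This accounts for the factor two.

\begin{example}\label{ex:X}
Let \(p,q\ge0\) with \(r=p+q\ge2\), put \(D=p+2q\), and take \(F\) from Proposition~\ref{prop:core}. For \(v\in V(F)\), let \(P(v)\) be the set of the \(r\) neighbors joined to \(v\) by an unoriented edge or by an edge directed away from \(v\). Call a set \(A\subseteq V(F)\) \emph{light} if it contains none of the sets \(P(v)\). The graph \(X=X_{p,q}\) is obtained from the underlying undirected graph of \(F\) by adding a vertex \(u_A\) for every light set \(A\), together with the following edges:
\begin{itemize}
\item \(u_A\) is adjacent to \(u_B\) for all light sets \(A\) and \(B\), including \(A=B\);
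\item \(u_A\) is adjacent to \(v\in V(F)\) if and only if \(v\in A\).
\end{itemize}
We call the vertices of \(F\) \emph{core} labels and the vertices \(u_A\) \emph{auxiliary} labels.
\end{example}

Subsets of light sets are light, and so are all sets with fewer than \(r\) elements.

\begin{lemma}\label{lem:common}
Let \(S\subseteq V(X)\) and \(A=S\cap V(F)\). If \(A\) is light, then \(u_A\) is a common neighbor of \(S\). If \(A\supseteq P(v)\), then \(S\) has no common neighbor other than \(v\).
\end{lemma}

\begin{proof}
The first assertion is immediate. For the second, no auxiliary label is adjacent to all of \(P(v)\). A core label other than \(v\) adjacent to all of \(P(v)\) would create a four-cycle in \(F\), since \(r\ge2\).
\end{proof}

Given a homomorphism \(\varphi\colon G\to X\), call a vertex \(x\) of \(G\) \emph{locked} if \(\varphi(x)\) is a core label and every element of \(P(\varphi(x))\) occurs on a neighbor of \(x\). By Lemma~\ref{lem:common}, a vertex is unlocked if and only if the core labels on its neighbors form a light set.

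\begin{lemma}\label{lem:count}
Let \(G\) be a finite graph of maximum degree at most \(D-1\), and let \(\varphi\colon G\to X\). Let \(U\) be a union of components of the subgraph induced by the vertices with core labels. Then at most \((1-1/D)|U|\) vertices of \(U\) are locked.
\end{lemma}

\begin{proof}
The edges of \(G[U]\) inherit a partial orientation from \(F\). Let every unoriented edge give weight \(1/2\) to each of its ends, and let every oriented edge give weight \(1\) to its tail. A locked vertex receives at least \(p/2+q=D/2\). The total weight is the number of edges of \(G[U]\), which is at most \((D-1)|U|/2\).
\end{proof}

\begin{lemma}\label{lem:connected}
If \(G\) is finite and has maximum degree at most \(D-1\), then \(\Hom(G,X)\) is connected. On the other hand, \(\Hom(F,X)\) is disconnected.
\end{lemma}

\begin{proof}
As long as some vertex of \(G\) has a core label, Lemma~\ref{lem:count} provides an unlocked vertex with a core label. By Lemma~\ref{lem:common} we may give it an auxiliary label. After finitely many such moves all labels are auxiliary, and they can then be changed to \(u_\emptyset\) one at a time. Hence every homomorphism is connected to the constant map \(u_\emptyset\).

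Under the inclusion \(F\to X\) every vertex is locked. The inclusion is therefore an isolated vertex of \(\Hom(F,X)\), and it differs from the constant map \(u_\emptyset\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Put \(p=2w-1-m\) and \(q=m-w\). These numbers are non-negative, and they give \(r=w-1\ge2\) and \(D=m-1\). Let \(H=X_{p,q}\times K_k\). By Proposition~\ref{prop:product}(a), the graph \(H\) is simple and \(\chi(H)=k\).

If \(G\) has maximum degree at most \(m-2=D-1\le k-2\), then \(\Hom(G,H)\) is connected by Lemma~\ref{lem:connected} and Proposition~\ref{prop:product}(b). The bipartite graph \(F\) has degree \(m-1\), and \(\Hom(F,H)\) is disconnected by Lemma~\ref{lem:connected} and Proposition~\ref{prop:product}(c). Thus \(m(H)=m\).

It remains to compute the warmth. Let \(d\ge r\). Give the root of \(T^d\) any core label. Whenever a vertex has label \(v\), label its children by elements of \(P(v)\), using each element at least once. Together with a proper \(2\)-coloring of the tree, this defines \(\varphi\colon T^d\to H\). By Lemma~\ref{lem:common}, a homomorphism that agrees with \(\varphi\) at some depth has the same first coordinates as \(\varphi\) at all smaller depths. It therefore cannot send the root to \((u_\emptyset,1)\), and so \(\varphi\) is cold.

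Now let \(d=r-1\), let \(\varphi\colon T^d\to H\) be arbitrary, and let \((a,i)\) be any vertex of \(H\). Keep \(\varphi\) at all depths from \(3\) on, and relabel the other vertices as follows.
\begin{itemize}
\item A vertex at depth \(2\) has fewer than \(r\) children, so the set \(A\) of core labels among their first coordinates is light. Give it the first coordinate \(u_A\) and a color not used on its children.
\item Give each vertex at depth \(1\) the first coordinate \(u_B\), where \(B=\{a\}\cap V(F)\), and a color different from \(i\) and from the colors of its children. The set \(B\) is light because \(r\ge2\), and such a color exists because \(d+1=w-1<k\).
\item Give the root the label \((a,i)\).
\end{itemize}
The result is a homomorphism that agrees with \(\varphi\) at depth \(3\). Hence \(\varphi\) is not cold, and \(w(H)=r+1=w\).
\end{proof}

\subsection{Rapid mixing on finite graphs}

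From now on we fix \(\Delta\ge3\) and take \(X=X_{0,r}\) with \(r=\Delta-1\). Thus \(D=2r\) and \(D-1=2\Delta-3\). Give activity \(1\) to every core label, activity \(\lambda\) to every \(u_A\) with \(A\ne\emptyset\), and activity \(\lambda^2\) to \(u_\emptyset\). Put \(\varepsilon=|V(X)|/\lambda\). We choose first a large number \(L\) and then a large \(\lambda\), so that \(\rho=e^{-L/2}+D\varepsilon L\) satisfies
\begin{equation}\label{eq:constants}
18D^2\rho^{1/(5D^4)}\le\tfrac12,\qquad\text{and also}\qquad 2D^3\varepsilon<1.
\end{equation}
These choices depend only on \(\Delta\).

Consider a vertex \(x\) under some homomorphism, and let \(A\) be the set of core labels on its neighbors. Among the labels that \(x\) can take, the following are called \emph{preferred}:
\begin{itemize}
\item only \(u_\emptyset\), if \(A=\emptyset\);
\item all available auxiliary labels, if \(A\) is light and non-empty;
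\item the current label of \(x\), which is the only available one, if \(A\) is not light.
\end{itemize}

\begin{lemma}\label{lem:preferred}
Conditionally on all other labels, the label of \(x\) is preferred with probability at least \(1-\varepsilon\).
\end{lemma}

\begin{proof}
In the first two cases Lemma~\ref{lem:common} provides a preferred label, and its activity is at least \(\lambda\) times that of any available label which is not preferred. The third case is trivial.
\end{proof}

The proof of rapid mixing traces disagreements backwards in time, as in information percolation~\cite{LS}. We then show that a long disagreement requires many rare faults, in the spirit of Toom's stability argument~\cite{Toom}.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(b)]
Let \(G\) have \(n\) vertices and maximum degree at most \(D-1\). Every closed neighborhood \(N[x]\) then has at most \(D\) vertices. Irreducibility follows from Lemma~\ref{lem:connected}.

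By Lemma~\ref{lem:preferred}, we can realize the dynamics by declaring each update, independently, \emph{good} with probability \(1-\varepsilon\) and \emph{bad} otherwise. A good update samples the conditional distribution restricted to the preferred labels, and a bad update samples the residual distribution. Note that a good update never gives a vertex a core label that it did not already have. Run two copies of the dynamics from arbitrary initial states. Use the same update times, the same marks and the same random numbers in both, so that an update has the same outcome in both copies whenever the labels on the neighbors agree.

Choose an even \(T=O_\Delta(\log n)\) such that
\begin{equation}\label{eq:T}
nT\Bigl(1-\frac1{4D^2}\Bigr)^{T/2}<1\qquad\text{and}\qquad n\,2^{1-T/2}\le\frac14.
\end{equation}
It suffices to show that, for each vertex \(z\), the copies disagree at \(z\) at time \(TL\) with probability at most \(2^{1-T/2}\).

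A \emph{cell} is a pair \((x,i)\) with \(x\in V(G)\) and \(0\le i<T\). It represents the time interval \([iL,(i+1)L)\), and \(i\) is its \emph{level}. Two distinct cells \((x,i)\) and \((y,j)\) are adjacent if \(y\in N[x]\) and \(|i-j|\le1\). Call \((x,i)\) \emph{faulty} if, during its interval, either \(x\) has no good update or some vertex of \(N[x]\) has a bad update. This has probability at most \(\rho\). Call \((x,i)\) \emph{active} if it is faulty, or if some vertex of \(N[x]\) has a core label at time \(iL\) in at least one copy.

\medskip\noindent\emph{Step 1: a disagreement gives a path of active cells.}
Suppose that the copies disagree at \(x\) just after an update of \(x\). Then they disagree at some neighbor of \(x\) at that moment. Moreover, the update is bad, or some neighbor has a core label in one of the copies, since otherwise both copies would choose \(u_\emptyset\). Such a core label was present at the start of the interval or was created by a bad update during it. In every case the cell of the update is active.

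Now assume that the copies disagree at \(z\) at time \(TL\). Go back to the last update of \(z\), pass to a neighbor where the copies disagree, go back to its preceding update, and continue until time \(0\). Every update met in this way lies in an active cell, and every full interval spent at a single vertex gives a faulty cell. Hence there is a path of active cells, with non-increasing levels, from \((z,T-1)\) to level \(0\).

\medskip\noindent\emph{Step 2: choosing a component with a small bottom level.}
Let \(\mathcal C_j\) be the component of \((z,T-1)\) among the active cells of level at least \(j\), and let \(b_j\) be the number of its cells of level exactly \(j\). Then \(|\mathcal C_{j+1}|\le|\mathcal C_j|-b_j\). If \(b_j>|\mathcal C_j|/(4D^2)\) held for all \(j<T/2\), then \(|\mathcal C_0|\le nT\) and~\eqref{eq:T} would give \(|\mathcal C_{T/2}|<1\), which is absurd. So we may fix \(j<T/2\) such that \(\mathcal C=\mathcal C_j\) satisfies
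\begin{equation}\label{eq:bottom}
b_j\le\frac{|\mathcal C|}{4D^2}.
\end{equation}
By Step 1, we also have \(|\mathcal C|\ge T/2\).

\medskip\noindent\emph{Step 3: many cells of \(\mathcal C\) are faulty.}
Let \(f_i\) be the number of faulty cells of \(\mathcal C\) of level \(i\), and put \(f=\sum_i f_i\). For each copy, consider the vertices \(x\) such that \((x,i)\in\mathcal C\) and \(x\) has a core label at time \(iL\). Let \(a_i\) be the sum of the sizes of these two sets. Adjacent vertices with core labels give adjacent active cells, so Lemma~\ref{lem:count} applies to each of the two sets.

Suppose that \(j\le i\le T-2\), that \((x,i+1)\in\mathcal C\), and that \(x\) has a core label at time \((i+1)L\) in one of the copies. Then \(x\) had a core label at time \(iL\) or had a bad update in between. Thus \((x,i)\) is active and lies in \(\mathcal C\). If \((x,i)\) is not faulty, then core labels in \(N[x]\) can only disappear during its interval, and \(x\) has a good update. In this case \(x\) must have been locked at time \(iL\), since otherwise that update would have given it an auxiliary label for the rest of the interval. Lemma~\ref{lem:count} now yields
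\[
a_{i+1}\le\Bigl(1-\frac1D\Bigr)a_i+2f_i .
\]
Summing over \(i\), we obtain \(\sum_{i=j}^{T-1}a_i\le Da_j+2Df\). Every non-faulty cell of \(\mathcal C\) is equal or adjacent to a cell of the same level that is counted in this sum. Using \(a_j\le2b_j\) and~\eqref{eq:bottom}, we get
\[
|\mathcal C|\le f+D\sum_{i=j}^{T-1}a_i\le2D^2b_j+(2D^2+1)f\le\frac{|\mathcal C|}2+(2D^2+1)f .
\]
Therefore \(f\ge|\mathcal C|/(5D^2)\).

\medskip\noindent\emph{Step 4: the union bound.}
A connected set of \(s\) cells containing \((z,T-1)\) is traced out by a walk of length \(2(s-1)\) from that cell, so there are at most \((3D)^{2s}\) such sets. Each has \(2^s\) subsets. Whether \((x,i)\) is faulty depends only on the update times and marks in \(N[x]\) during its interval. A ball of radius two in \(G\) has at most \(D^2\) vertices, so any \(f\) cells include at least \(f/D^2\) whose faults are mutually independent. By Steps 2 and 3 and~\eqref{eq:constants}, the probability of a disagreement at \(z\) is at most
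\[
\sum_{s\ge T/2}\bigl(18D^2\rho^{1/(5D^4)}\bigr)^s\le2^{1-T/2}.
\]
By~\eqref{eq:T}, the copies coincide at time \(TL\) with probability at least \(3/4\). The mixing time is therefore at most \(TL=O_\Delta(\log n)\).
\end{proof}

\begin{remark}
For this spin system the degree bound cannot be raised. The graph \(F\) has degree \(2\Delta-2\), and the dynamics on it is reducible by Lemma~\ref{lem:connected}.
\end{remark}

\subsection{Gibbs measures on regular trees}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(a)]
Choose a root of the \(d\)-regular tree. Every vertex has at least \(d-1\ge r\) children. Give the root any core label. Whenever a vertex has label \(v\), label its children by elements of \(P(v)\), using each element at least once. Suppose that another homomorphism differs from this one on a finite non-empty set, and consider a deepest vertex of that set. The labels of its children are unchanged, which contradicts Lemma~\ref{lem:common}. So the homomorphism is frozen, and different labels at the root give different frozen homomorphisms.
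\end{proof}

For part (c), semi-invariance takes over the role of finiteness in Lemma~\ref{lem:count}. This is a simple instance of the mass transport method on trees~\cite{Haggstrom}. We also use van den Berg's disagreement criterion~\cite{vdB}: two Gibbs measures of the same spin system are equal if two independent samples, one from each, almost surely have no infinite path of vertices at which they differ.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(c)]
Let \(\sigma\) and \(\sigma'\) be independent samples from two semi-invariant Gibbs measures on the \(d\)-regular tree, where \(d\le D-1\). Call a vertex \emph{excited} unless both samples give it the label \(u_\emptyset\). Let \(I\) be the union of the infinite components of the set of excited vertices. Since the samples differ only at excited vertices, it is enough to show that \(I\) is almost surely empty.

Fix an edge \(oo'\). For a semi-invariant random set \(S\) of vertices, put
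\[
\delta(S)=\tfrac12\bigl(\Pr[o\in S]+\Pr[o'\in S]\bigr).
\]
Let \(B\) be the set of vertices of \(I\) whose \(\sigma\)-label is not preferred. Let \(U\) be the set of vertices of \(I\) whose \(\sigma\)-label is a core label, and let \(U'\subseteq U\) consist of those that are locked in \(\sigma\).

We first estimate \(\delta(B)\). If \(x\in I\), then some neighbor of \(x\) starts an infinite path of excited vertices avoiding \(x\). This event does not depend on \(\sigma(x)\), and it implies that a neighbor of \(x\) lies in \(I\). By Lemma~\ref{lem:preferred},
\begin{equation}\label{eq:B}
\delta(B)\le\varepsilon d\,\delta(I).
\end{equation}

Next we estimate \(\delta(U)\). The edges inside \(U\) inherit an orientation from \(F\). Let \(\alpha\) be the probability that \(o,o'\in U\) and the edge is directed from \(o\) to \(o'\), and define \(\beta\) in the same way for the opposite direction. Every vertex of \(U'\) has at least \(r\) outgoing edges inside \(U\). By semi-invariance,
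\[
r\Pr[o\in U']\le d\alpha,\qquad r\Pr[o'\in U']\le d\beta,\qquad \alpha+\beta\le\delta(U).
\]
Since \(D=2r\), these inequalities give \(D\delta(U')\le(D-1)\delta(U)\). As \(U\setminus U'\subseteq B\), it follows that \(\delta(U)\le D\delta(B)\).

Finally, a vertex \(x\in I\) with \(\sigma(x)\ne u_\emptyset\) has a neighbor in \(U\) or lies in \(B\). The set of such vertices therefore has density at most
\[
d\,\delta(U)+\delta(B)\le(dD+1)\delta(B)\le D^2\delta(B)\le D^3\varepsilon\,\delta(I),
\]
where the last step uses~\eqref{eq:B}. The same bound holds for \(\sigma'\), so \(\delta(I)\le2D^3\varepsilon\,\delta(I)\). By~\eqref{eq:constants} we conclude that \(\delta(I)=0\), and hence \(I\) is almost surely empty.
\end{proof}

\section{Open Problems}

Each of the two inequalities in~\eqref{eq:BW} is attained, but by different graphs. In Theorem~\ref{thm:triples} the loops are removed by a product with a large complete graph, which is why our examples say nothing against Lov\'asz's conjecture. The following weak form of the conjecture seems to be the next step.

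\begin{question}
Is there a constant \(c<2\) such that \(m(H)\le c\,\chi(H)+O(1)\) for every finite simple graph \(H\)?
\end{question}

Theorem~\ref{thm:triples} realizes every triple with \(3\le w\le m\) that is allowed by~\eqref{eq:BW} and by Lov\'asz's conjecture. It does not address the range where the mobility is the smaller parameter.

\begin{question}
Which triples \((w,m,k)\) with \(m<w\le k\) occur as the warmth, mobility and chromatic number of a finite simple graph?
\end{question}

Finally, the spin system of Theorem~\ref{thm:mixing} has a number of labels that grows rapidly with \(\Delta\).

\begin{question}
How many labels does a spin system need in order to have properties (a) and (b) of Theorem~\ref{thm:mixing}?
\end{question}

\end{document}
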